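\documentclass[11pt,letterpaper]{llncs}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage[sort,nocompress]{cite}

\newcommand{\mt}[1]{\mathcal{#1}}
\newcommand{\cell}{\mathrm{cell}}
\newcommand{\spn}{\mathrm{span}}
\newcommand{\wid}{\mathrm{width}}
\newcommand{\Old}{\mathrm{Old}}
\newcommand{\New}{\mathrm{New}}
\newcommand{\hub}{\mathrm{hub}}
\newcommand{\nxt}{\mathrm{next}}
\newcommand{\sig}{\mathrm{sig}}
\newcommand{\MM}{\mathsf{MM}}
\newcommand{\proofof}[1]{\paragraph*{\textbf{Proof of #1.}}}

\title{On (co-lex) Ordered Automata and Regular Expression Matching}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle
\pagestyle{plain}

\begin{abstract}
The cost of working with a finite automaton is usually governed by its number of states, $n$. Searching a text for the words it accepts takes a pass over the automaton for each letter, combining the effects of two words takes a product of $n\times n$ matrices, and the syntactic monoid can be exponentially large. Ordering the states co-lexicographically yields a second measure, the \emph{width} $p$, which equals $1$ on tries and on all Wheeler automata, however large. A small width is known to pay off when a word is read once, from left to right. Cotumaccio, D'Agostino, Policriti and Prezza asked for a Kleene theorem for the width, with regular expression matching as the intended application.

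In this paper we give such a theorem, and we prove that in all three tasks above the width takes the place of the number of states. A language has width at most $p$ exactly when it is denoted by the star of a $p\times p$ matrix of letters guarded by co-lex comparisons. After a preprocessing that is near-linear for fixed width and alphabet, all positions of a text at which an accepted word ends are found online in $O(p^2)$ time per letter, and in $O(p)$ time for deterministic automata. This extends the Aho--Corasick algorithm from tries to arbitrary automata. Moreover, every word has a short \emph{signature} from which membership and pattern matching queries are answered, and signatures can be \emph{concatenated} with $O(\log^2 m)$ products of $p\times p$ matrices, $m$ being the size of the automaton. Hence the same queries, as well as searching, can be carried out on grammar-compressed and on dynamic texts, at polylogarithmic cost per rule or per edit when $p$ is fixed. Finally, over $\sigma$ letters the syntactic monoid has $O(\sigma n^3 4^{p^2})$ elements, so that star-freeness is fixed-parameter tractable in the width.
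\end{abstract}

\section{Introduction}

Sorting a collection often lets us replace a scan of all its elements by a few comparisons. For finite automata this idea goes back to Gagie, Manzini and Sir\'en \cite{GMS}, who sorted states according to the co-lexicographic (\emph{co-lex}) order of the words reaching them. The automata that can be totally sorted in this way, the \emph{Wheeler automata}, include tries and de Bruijn graphs. All other automata can be sorted partially, and the smallest number $p$ of chains that suffices is called their \emph{width} \cite{CP,JACM}. On an automaton of width $p$ a word can be read in time roughly $p^2$ per letter, regardless of the number of states.

Reading one word from left to right is, however, only the first thing we ask of an automaton. In \emph{regular expression matching} we have a long text and look for the \emph{factors} of the text that belong to a language $\mt L$, so a computation starts at every position. When the text is compressed, or is being edited, we cannot afford to read it at all, and must obtain the effect of a word $\alpha\beta$ from the effects of $\alpha$ and $\beta$. Algebraic questions about $\mt L$ concern the monoid formed by all these effects. For unrestricted automata each of these tasks is known to be hard \cite{BI,ABBK,CH}, and the theory of co-lex orders has not provided an answer to them. For instance, the usual way to search a text is to add loops to the initial state, and this can raise the width from $1$ to about the number of states (Example \ref{ex:loop}).

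Cotumaccio, D'Agostino, Policriti and Prezza \cite{CDPP} close their study of the width by asking for a description of its levels in the style of regular expressions, in view of both a Kleene theorem and regular expression matching. In this paper we answer both parts of their question, and we settle the other two tasks as well. Let an NFA with $n$ states and size $m$, over $\sigma$ letters, be given with a partition into $p$ chains. Let $\MM(p)$ be the time needed to multiply two $p\times p$ Boolean matrices.
\begin{enumerate}
\item The languages of width at most $p$ are exactly those denoted by \emph{co-lex expressions of dimension $p$}, both in the nondeterministic and in the deterministic hierarchy (Theorem \ref{thm:kleene}).
\item After $O(m\log m+n\sigma p^2)$ preprocessing, the end positions of all matches in a text are reported online in $O(p^2)$ worst-case time per letter (Theorem \ref{thm:search}). For DFAs the time is $O(p)$, and this exponent is optimal under the Strong Exponential Time Hypothesis (SETH). Furthermore, $\Sigma^*\mt L$ has an NFA of width at most $3p+1$ with $O(np^2)$ states.
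\item After $O(m\log m+n\,\MM(p)\log^2 m)$ preprocessing, words are represented by signatures of size $O(\log m+p^2)$ that can be concatenated and queried in time $O(\MM(p)\log^2m)$ (Theorem \ref{thm:sig}). This gives membership, pattern matching and searching on compressed and dynamic texts (Corollary \ref{cor:compressed}).
\item The syntactic monoid of $\mt L$ has $O(\sigma n^34^{p^2})$ elements, and the reversal of $\mt L$ has a DFA with $O(\sigma n^24^p)$ states (Theorem \ref{thm:monoid}).
\end{enumerate}
Up to polylogarithmic factors, the costs per letter and per concatenation are those of the textbook algorithms on an automaton with $p$ states. All our algorithms are deterministic. To our knowledge, items 2--4 are new already for Wheeler DFAs.

The Kleene theorem is the easiest of these results, and it supplies the normal form on which the others rest. It splits an automaton into a totally ordered part, which tracks the co-lex position of the word read so far, and a part with only $p$ states. After a long enough word the position is known up to two possibilities, wherever we started. The difficulty lies in the remaining words, which we call \emph{wide}. There can be quadratically many of them, so they cannot be tabulated, and their effect really depends on the starting point. For searching, we show that a trie of $O(np)$ wide words can stand in for all of them. For concatenation, we give wide words a weight that never grows when a letter is appended, and we show that the next letter is forced as long as the weight keeps its order of magnitude. Thus every wide word runs along $O(\log n)$ precomputed tracks, and the same tracks serve for every starting point.

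\section{Notations on automata and orders}

The alphabet $\Sigma=\{1,\dots,\sigma\}$ is totally ordered by $\preceq$. Words are compared \emph{co-lexicographically}: by the rightmost position at which they differ, a proper suffix of a word being smaller than the word. We compare left-infinite words in the same way, and write $\gamma^\omega\alpha$ for $\cdots\gamma\gamma\alpha$. A nonempty set of left-infinite words has an infimum and a supremum, and every finite suffix of either one is a suffix of some member of the set.

An NFA is a tuple $\mt N=(Q,s,\delta,F)$ with a single initial state $s$. As in \cite{CDPP}, every state is reachable and can reach a final state; in particular, languages are nonempty. We let $n=|Q|$, and the \emph{size} $m$ is the total number of states, transitions and letters. For $u\in Q$ and $\beta\in\Sigma^*$ we put
\[
I_u=\{\alpha\in\Sigma^*: u\in\delta(s,\alpha)\},\qquad T(\beta)=\{u\in Q: I_u\cap\Sigma^*\beta\ne\emptyset\}.
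\]
So $T(\beta)$ is the set of states at which some path labeled $\beta$ ends. A \emph{pattern matching query} asks for $T(\beta)$.

Let $\lambda(u)$ be the set of labels of the transitions entering $u$, where $\lambda(s)$ also contains a symbol $\#$ smaller than all letters. Following \cite{JACM}, a \emph{co-lex order} is a partial order $\le$ on $Q$ such that, whenever $u<v$:
\begin{enumerate}
\item[(i)] $\max\lambda(u)\preceq\min\lambda(v)$;
\item[(ii)] if $u\in\delta(u',a)$ and $v\in\delta(v',a)$, then $u'\le v'$.
\end{enumerate}
The \emph{width} of $\mt N$ is the least number of chains into which a co-lex order partitions $Q$. On DFAs this agrees with the definition in \cite{CDPP}, where $u<v$ means that all of $I_u$ precedes all of $I_v$ (see \cite{JACM}). We denote by $\wid^N(\mt L)$ and $\wid^D(\mt L)$ the least width of an NFA, respectively a DFA, recognizing $\mt L$.

Matrices and vectors are Boolean, $e_1$ is the first unit row vector, and $p^2\le\MM(p)=O(p^3)$. Logarithms are in base $2$. We work on a word RAM, and measure space in machine words.

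\section{Previous results}

In this section we recall what is known, and single out what we use.

An NFA of width $p$ has a compressed index that answers membership and pattern matching queries in time $O(p^2\log\log(p\sigma))$ per letter, and an equivalent DFA with fewer than $2^pn$ states \cite{CP,JACM}. The idea that a chain contributes about one bit to the state of a computation comes from these works. Matching statistics can also be computed on sorted automata \cite{Conte,Cot24}. The deterministic width of a language was characterized in \cite{CDPP}, and the complexity of computing it was studied further in \cite{Becker24}. An operational description of the Wheeler languages was asked for already in \cite{ADPP}. Cascade decompositions of Wheeler automata are given in \cite{cascade}, and the eventually periodic endpoints of their states are studied in \cite{MPPR}.

Finding a co-lex order of minimum width on an NFA is NP-hard \cite{GT}, but this is no obstacle. Cotumaccio \cite{Cot22} showed that the union of all reflexive relations satisfying (i) and (ii) on distinct states is a preorder, and that a smallest partition into chains of this preorder can be found in time $O(m^2+n^{5/2})$. The number of these chains is at most the width, and they can be used in all our results.

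We rely on the smallest and largest words entering each state, introduced in \cite{KOP,Conte}. They can be sorted quickly by the partition refinement of Becker et al.\ \cite{Becker23}. We use this in the following form.

\begin{proposition}[Alanko et al.\ \cite{LCP}]\label{prop:sort}
Let $G$ be an edge-labeled graph with $m$ edges, over an integer alphabet of size $m^{O(1)}$, in which every node has an incoming edge. For each node, consider the smallest and the largest label of a left-infinite path ending there. In time $O(m\log m)$ one can rank the distinct words so obtained, and compute the two ranks of each node. Within the same time one obtains, for each word, its last symbol, the rank of the word left by deleting that symbol, and the length of its longest common suffix with the next word in the order.
\end{proposition}

Outside this theory, the classical algorithm \cite{Thompson} searches a text of length $N$ in time $O(Nm)$, and no polynomially faster general algorithm exists under SETH \cite{BI}. For a trie, Aho and Corasick \cite{AC} need constant time per letter after $O(n\sigma)$ preprocessing. On a text given by a straight-line program with $g$ rules, acceptance takes time $O(gn)$ for a DFA and $O(g\,\MM(n))$ for an NFA \cite{PR}; conditional lower bounds for both problems are proved in \cite{ABBK}. For a single pattern, linear time is possible \cite{GG}. The intervals of Section \ref{sec:search} are analogues of the states of the suffix automaton \cite{Blumer}, and the tracks of Section \ref{sec:sig} adapt the idea of heavy paths \cite{ST,GJL}.

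\section{The width as a dimension: a Kleene theorem}\label{sec:kleene}

We begin by isolating the only property of chains that we need.

\begin{definition}
Write $u\sqsubseteq v$ if, whenever $\alpha\in I_u$, $\beta\in I_v$ and $\beta\preceq\alpha$, both $\alpha$ and $\beta$ belong to $I_u\cap I_v$. An NFA is \emph{$p$-chained} if it is given with a partition $Q_1,\dots,Q_p$ of $Q$ into nonempty sets of pairwise $\sqsubseteq$-comparable states, with $s\in Q_1$.
\end{definition}

By the next lemma, which is known \cite{JACM,Cot22}, every NFA of width $p$ can be $p$-chained. For DFAs we will see that an optimal partition is found in time $O(m\log m)$, so it need not be part of the input.

\begin{lemma}\label{lem:chain}
If $\le$ is a reflexive relation satisfying (i) and (ii) on distinct states, then $u\le v$ implies $u\sqsubseteq v$.
\end{lemma}

To cut $\Sigma^*$ into convex pieces, we take three markers $\#_0\prec\#_1\prec\#_2$, smaller than all letters, and set
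\[
\alpha^-=\#_0^\omega\alpha,\qquad \alpha^\circ=\#_1^\omega\alpha,\qquad \alpha^+=\#_2^\omega\alpha .
\]
A \emph{boundary} is a word $\alpha^-$, a word $\alpha^+$, or a left-infinite word over $\Sigma$. A finite word $\alpha$ is compared with boundaries through $\alpha^\circ$. Hence it is never equal to one, $\beta^-\prec\alpha$ means $\beta\preceq\alpha$, and $\alpha\prec\beta^+$ means $\alpha\preceq\beta$.

\begin{definition}
A \emph{frame} is a finite set $H=\{x_1\prec\dots\prec x_h\}$ of boundaries that contains $\epsilon^-,\epsilon^+$ and is closed under deleting the last symbol. The integers $0,\dots,h$ are its \emph{cells}, and $\cell(\alpha)=|\{t:x_t\prec\alpha\}|$. A letter $a$ acts on cells by
\[
c\cdot a=|\{t: x_t\text{ ends with a symbol smaller than }a,\text{ or }x_t=x_{t'}a\text{ with }t'\le c\}|.
\]
\end{definition}

A frame is stored by giving, for each $x_t$, its last symbol and the index of its \emph{parent}, the boundary left by deleting that symbol. These pairs are in lexicographic order, so $c\cdot a$ is found by one binary search. We extend the action to words, and to intervals of cells by $[l,r]\cdot\beta=[l\cdot\beta,r\cdot\beta]$. We put
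\[
J(\beta)=[0,h]\cdot\beta,\qquad \partial[l,r]=\{l+1,\dots,r\}.
\]
Thus $\partial J$ indexes the boundaries that separate the cells of $J$.

\begin{lemma}\label{lem:frame}
In every frame:
\begin{enumerate}
\item $\cell(\epsilon)=1$ and $\cell(\alpha a)=\cell(\alpha)\cdot a$;
\item $c\cdot a\le(c+1)\cdot a\le c\cdot a+1$, and if $a\prec b$ then $c\cdot a\le d\cdot b$ for all cells $c,d$;
\item $\partial(J\cdot a)=\{t: x_t=x_{t'}a\text{ for some }t'\in\partial J\}$;
\item $\partial J(\beta)=\{t:\beta\text{ is a suffix of }x_t\}$, $J(\alpha\beta)\subseteq J(\beta)$, and $\cell(\alpha\beta)\in J(\beta)$.
\end{enumerate}
\end{lemma}

\begin{definition}
A \emph{framed automaton of dimension $p$} consists of a frame, a $p\times p$ matrix $\mu(c,a)$ for each cell $c$ and letter $a$, and a column vector $\eta(c)$ for each cell $c$. Let $\mu(c,\epsilon)$ be the identity and $\mu(c,\beta a)=\mu(c,\beta)\,\mu(c\cdot\beta,a)$. The automaton accepts $\alpha$ if
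\[
e_1\,\mu(1,\alpha)\,\eta(\cell(\alpha))=1 .
\]
It is \emph{deterministic} if each row of each $\mu(c,a)$ contains at most one $1$.
\end{definition}

Now let $\mt N$ be $p$-chained. Put $\inf_u=\inf\{\alpha^-:\alpha\in I_u\}$ and $\sup_u=\sup\{\alpha^+:\alpha\in I_u\}$, and let $H$ consist of these boundaries and $\epsilon^+$. If $\inf_u=x_t$ and $\sup_u=x_{t'}$, let $\spn(u)=[t,t'-1]$. For an interval $J$ of cells, define
\begin{align*}
\nu(J,a)_{ij}=1&\iff \text{some $u\in Q_i$ with $\spn(u)\cap J\ne\emptyset$ has an $a$-transition into $Q_j$},\\
\eta(c)_i=1&\iff \text{some $u\in Q_i\cap F$ has $c\in\spn(u)$}.
\end{align*}
Let $\mu(c,a)=\nu([c,c],a)$. As for $\mu$, let $\nu(J,\epsilon)$ be the identity and $\nu(J,\beta a)=\nu(J,\beta)\,\nu(J\cdot\beta,a)$.

\begin{lemma}\label{lem:normal}
The set $H$ is a frame with $h\le2n+1$, and the following hold.
\begin{enumerate}
\item The framed automaton $(H,\mu,\eta)$ recognizes $\mt L(\mt N)$. It is deterministic if $\mt N$ is.
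\item Let $y=(1,\dots,1)\,\nu([0,h],\beta)$. A state $u\in Q_i$ belongs to $T(\beta)$ if and only if $y_i=1$ and $\spn(u)\cap J(\beta)\ne\emptyset$. Each $Q_i$ can be sorted so that both endpoints of the spans are non-decreasing.
\item In time $O(m\log m)$ and space $O(m)$ one can compute $H$, the spans, and a structure that returns any $\nu(J,a)$ or $\eta(c)$ in time $O(p^2\log m)$. If $\mt N$ is a DFA, a smallest partition into chains is found within the same time, and $\mu(c,a)$ and $\eta(c)$ are returned in time $O(p\log m)$.
\end{enumerate}
\end{lemma}

We can now describe the expressions. They are regular expressions with tests, in the sense of Kozen \cite{Kozen}, in which a test looks back at the word read so far. A \emph{test} is a Boolean combination of atoms $\langle x\rangle$, where $x$ is an eventually periodic boundary and $\langle x\rangle$ is true on $\alpha$ if $x\prec\alpha$. Expressions denote binary relations on $\Sigma^*$. A test $f$ denotes the pairs $(\alpha,\alpha)$ with $f$ true on $\alpha$, a letter $a$ denotes the pairs $(\alpha,\alpha a)$, and sum, product and star denote union, composition and reflexive transitive closure. The language of an expression is the set of all $\alpha$ such that $(\epsilon,\alpha)$ is in its relation.

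\begin{definition}
A \emph{step} is an expression $\sum_{a\in\Sigma}f_a\,a$, where the $f_a$ are tests. A \emph{co-lex expression of dimension $p$} is an expression $e_1S^*f$, where $S$ is a $p\times p$ matrix of steps and $f$ is a column of $p$ tests. It is \emph{deterministic} if, for each row of $S$ and each letter $a$, no word satisfies the tests guarding $a$ in two different entries of that row.
\end{definition}

Here $S^*$ is the usual star of a matrix: its entry $(i,j)$ is a regular expression in the entries of $S$ that describes all paths from $i$ to $j$.

\begin{theorem}[Kleene theorem for the width]\label{thm:kleene}
A nonempty language $\mt L$ is regular with $\wid^N(\mt L)\le p$ if and only if it is the language of a co-lex expression of dimension $p$. It is regular with $\wid^D(\mt L)\le p$ if and only if it is the language of a deterministic such expression.
\end{theorem}

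In dimension one determinism is automatic. So the Wheeler languages are precisely the nonempty languages of the expressions
\[
(f_1a_1+\dots+f_\sigma a_\sigma)^*f,
\]
where $a_1,\dots,a_\sigma$ are the letters and $f_1,\dots,f_\sigma,f$ are tests.

\section{On searching a text}\label{sec:search}

Finding the positions of a text at which a word of $\mt L$ ends amounts to recognizing $\Sigma^*\mt L$. The obvious automaton for this language is of no use to us.

\begin{example}\label{ex:loop}
Over $a\prec b\prec c$, the path recognizing $\{b^k\}$ has width $1$. After we add loops on all letters to its initial state, its $i$-th state has $I_{u_i}=\Sigma^*b^i$. For $1\le i<j\le k$ we have $ab^i\prec b^j\prec cb^i$, and the outer words reach $u_i$ but not $u_j$. So $u_i$ and $u_j$ are $\sqsubseteq$-incomparable, and the width is at least $k$.
\end{example}

The following distinction is central to the rest of the paper.

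\begin{definition}
An interval $J$ of cells is \emph{wide} if $|\partial J|\ge2$, and \emph{narrow} otherwise. A word $\beta$ is wide or narrow according as $J(\beta)$ is. We let $\mt W=\{J(\beta):\beta\text{ is wide}\}$.
\end{definition}

In other words, a word is wide when it is a suffix of two different boundaries. After a narrow word only two cells are possible, wherever we started.

\begin{lemma}\label{lem:wide}
The empty word is wide, every factor of a wide word is wide, and letters map narrow intervals to narrow intervals. If $\partial J(\beta)$ and $\partial J(\beta')$ intersect, then one of $\beta,\beta'$ is a suffix of the other. Hence the sets $\partial J$, for $J\in\mt W$, are pairwise nested or disjoint, and $|\mt W|<h$. The tree they form can be built in time $O(h\log h)$.
\end{lemma}

Fix the framed automaton of Lemma \ref{lem:normal}. A \emph{configuration} is a pair $(c,i)$ of a cell and an index $1\le i\le p$. It is \emph{final} if $\eta(c)_i=1$, and its \emph{$a$-successors} are the pairs $(c\cdot a,j)$ with $\mu(c,a)_{ij}=1$. Let $K(\beta)$ be the set of configurations reached from $(1,1)$ by reading $\beta$. All of them have cell $\cell(\beta)$. Then $\alpha\in\Sigma^*\mt L$ if and only if $K(\beta)$ contains a final configuration for some suffix $\beta$ of $\alpha$.

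The narrow suffixes are easy to follow all at once, since their configurations are close together. We put
\[
\Old(\alpha)=\bigcup\{K(\beta):\beta\text{ is a narrow suffix of }\alpha\}.
\]
For the wide suffixes, call a triple $(J,c,i)$ \emph{reached by} $\beta$ if $\beta$ is wide, $J=J(\beta)$ and $(c,i)\in K(\beta)$. The \emph{witness} of such a triple is the shortest word reaching it. By Lemma \ref{lem:wide} it is unique, and it is a suffix of every other word reaching the triple. This is why a small dictionary can replace all wide words. Let $Z$ be the set of witnesses, and let $z(\alpha)$ be the longest suffix of $\alpha$ in $Z$. For $z\in Z$, let $\New(z,a)$ consist of the $a$-successors of $(c,i)$, over all triples $(J,c,i)$ whose witness is a suffix of $z$ and for which $J\cdot a$ is narrow.

\begin{lemma}\label{lem:witness}
The set $Z$ is closed under prefixes and has at most $2hp$ elements. For all $\alpha$ and $a$:
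\begin{enumerate}
\item the cell of every configuration in $\Old(\alpha)$ differs from $\cell(\alpha)$ by at most $1$;
\item a triple is reached by a suffix of $\alpha$ if and only if its witness is a suffix of $z(\alpha)$;
\item $\Old(\alpha a)$ is the union of $\New(z(\alpha),a)$ and the set of $a$-successors of $\Old(\alpha)$.
\end{enumerate}
\end{lemma}

It is therefore enough to run the Aho--Corasick automaton of $Z$ together with $3p$ bits for $\Old(\alpha)$.

\begin{theorem}\label{thm:search}
A $p$-chained NFA for $\mt L$ can be preprocessed in time $O(m\log m+n\sigma p^2)$ so that, on reading any text from left to right, one decides after each letter whether a word of $\mt L$ ends there, in worst-case time $O(p^2)$ per letter. For a DFA of width $p$ the time per letter is $O(p)$.
\end{theorem}

The state $z(\alpha)$ is itself determined by the co-lex position of $\alpha$. So the search algorithm is again a framed automaton, and searching increases the width only by a constant factor.

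\begin{corollary}\label{cor:closure}
The languages $\Sigma^*\mt L$ and $\Sigma^*\mt L\Sigma^*$ have framed automata of dimensions $3p+1$ and $3p+2$, on a frame with $O(np)$ boundaries. After $O((m+np)\log m+n\sigma p^2)$ preprocessing, each of their matrices and vectors can be computed in time $O(p^2)$. In particular, $\Sigma^*\mt L$ has an NFA of width at most $3p+1$ with $O(np^2)$ states, and a DFA with $O(np\,8^p)$ states.
\end{corollary}

A standard reduction in the style of \cite{BI,ABBK} shows that the bound for DFAs has the right exponent.

\begin{proposition}\label{prop:lower}
Under SETH there are no constants $k$ and $\varepsilon>0$ such that one can decide in time $O(m^k+Np^{1-\varepsilon})$ whether a text of length $N$ has a factor accepted by a DFA of size $m$ and width $p$.
\end{proposition}

\section{On concatenating words}\label{sec:sig}

The effect of a word $\beta$ on a framed automaton is the table $c\mapsto(c\cdot\beta,\mu(c,\beta))$. Even when $c\cdot\beta$ is the same for all $c$, the matrices can vary from cell to cell, because different computations meet only after a while. We need a short description of this table from which any entry can be recovered, and which can be updated under concatenation. The main step is to describe the wide words.

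For $1\le c<h$, let $\ell_c$ be the length of the longest common suffix of $x_c$ and $x_{c+1}$. If $\ell_c>0$, then $x_c=x_ta$ and $x_{c+1}=x_{t'}a$ for a letter $a$ and some $t<t'$. The minimum of $\ell_t,\dots,\ell_{t'-1}$ is then $\ell_c-1$, as in \cite{LCP}, and we choose an index $\pi(c)\in[t,t'-1]$ at which it is attained. The map $\pi$ is the parent function of a forest on $\{1,\dots,h-1\}$, in which $c$ has depth $\ell_c$. Let $w(c)$ be the number of nodes in the subtree of $c$, and define the \emph{weight} of an interval by
\[
W([l,r])=\sum_{l<c<r}w(c).
\]

\begin{lemma}\label{lem:weight}
Wide words have length at most $h-2$, and there are at most $h^2/2$ of them. The weight is monotone under inclusion, is less than $h^2$, and is positive exactly on the wide intervals. For every interval $J$,
\[
\sum_{a\in\Sigma}W(J\cdot a)\le W(J).
\]
\end{lemma}

\begin{definition}
The \emph{scale} of $J\in\mt W$ is $\lfloor\log W(J)\rfloor$, and the scale of a wide word $\beta$ is that of $J(\beta)$. We denote by $\hub(J)$ the largest member of $\mt W$ that contains $J$ and has the same scale. Intervals of this form are called \emph{hubs}. A letter $a$ is \emph{heavy} for a hub $B$ of scale $k$ if $W(B\cdot a)\ge2^k$.
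\end{definition}

Since $W(B)<2^{k+1}$, a hub has at most one heavy letter $a$. If it has one, then $B\cdot a$ belongs to $\mt W$ and has scale $k$, and we set $\nxt(B)=\hub(B\cdot a)$. The \emph{track} of $B$ is the finite or infinite word formed by the heavy letters of $B,\nxt(B),\nxt^2(B),\dots$

\begin{lemma}\label{lem:track}
If $\beta$ and $\beta a$ are wide and have the same scale, then $a$ is the heavy letter of $B=\hub(J(\beta))$, and $\hub(J(\beta a))=\nxt(B)$. Consequently, cutting a wide word at the letters that lower the scale gives a factorization
\[
\theta_1a_1\theta_2a_2\cdots a_{r-1}\theta_r,\qquad r\le2\log h+1,
\]
in which $\theta_i$ is a prefix of the track of $B_i=\hub(J(\theta_1a_1\cdots\theta_{i-1}a_{i-1}))$.
\end{lemma}

We call $(B_1,|\theta_1|),a_1,\dots,a_{r-1},(B_r,|\theta_r|)$ the \emph{route} of the word. The pairs are its \emph{pieces}, and the $a_i$ are its \emph{explicit letters}. The route of a narrow word whose proper prefixes are wide is the route of its longest proper prefix, followed by its last letter as an explicit letter.

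Two facts make routes useful. First, hubs of the same scale share no boundary, so all hubs together contain only $O(h\log h)$ cells, and we can tabulate jumps along each track from each of them. Second, a computation that has read $\beta$ lies inside $J(\beta)$, and hence inside its hub, \emph{wherever it started}. So one route can be followed from every starting point.

Let $\mt J$ consist of $\mt W$ and all narrow intervals. It is closed under the action of letters. Let $\nu$ be any function from $\mt J\times\Sigma$ to a monoid, extended to words as in Section \ref{sec:kleene}.

\begin{definition}
The \emph{head} of $\beta$ is its shortest narrow prefix if $\beta$ is narrow, and $\beta$ itself otherwise. Write $\beta=\gamma\beta'$, where $\gamma$ is the head. The \emph{signature} $\sig(\beta)$ consists of the route of $\gamma$, the interval $J(\gamma)$ and, if $\beta$ is narrow, a \emph{tail table}. This table lists $J\cdot\beta'$ and $\nu(J,\beta')$ for each of the at most three intervals $J\subseteq J(\gamma)$.
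\end{definition}

\begin{lemma}\label{lem:sig}
Suppose that $h\le m^{O(1)}$, that a product in the monoid takes time $\tau\ge1$, and that $\nu(J,a)$ can be computed in time $O(\tau\log m)$. In time $O(h\tau\log^2m)$ one can build tables of $O(h\log^2m)$ machine words and monoid elements with which each of the following takes time $O(\tau\log^2m)$:
\begin{enumerate}
\item computing the signature of $\epsilon$ or of a letter;
\item computing $J\cdot\beta$ and $\nu(J,\beta)$ from $J\in\mt J$ and $\sig(\beta)$;
\item computing $\sig(\alpha\beta)$ from $\sig(\alpha)$ and $\sig(\beta)$.
\end{enumerate}
\end{lemma}

Applying this to the matrices of Lemma \ref{lem:normal}, we obtain our main theorem. Its bounds do not depend on the lengths of the words.

\begin{theorem}\label{thm:sig}
A $p$-chained NFA for $\mt L$ can be preprocessed, in time $O(m\log m+n\,\MM(p)\log^2m)$ and space $O(m+np^2\log^2m)$, so that every word has a signature of size $O(\log m+p^2)$ and each of the following takes time $O(\MM(p)\log^2m)$:
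\begin{enumerate}
\item computing the signature of $\epsilon$ or of a letter;
\item computing $\sig(\alpha\beta)$ from $\sig(\alpha)$ and $\sig(\beta)$;
\item given $\sig(\beta)$, deciding whether $\beta\in\mt L$, and computing $T(\beta)$ as one (possibly empty) interval in each chain.
\end{enumerate}
For a DFA of width $p$, if $T(\beta)$ is not required, $\MM(p)$ and $p^2$ can be replaced by $p$ throughout.
\end{theorem}

\begin{corollary}\label{cor:compressed}
A $p$-chained NFA for $\mt L$ can be preprocessed in time $O(m\log m+n\sigma p^2+np\,\MM(p)\log^2m)$ so that the following hold, for the queries ``is $\beta\in\mt L$?'', ``what is $T(\beta)$?'' and ``does $\beta$ have a factor in $\mt L$?''.
\begin{enumerate}
\item If $\beta$ is given by a straight-line program with $g$ rules, the queries take time $O(g\,\MM(p)\log^2m)$.
\item A text of length at most $N$ can be maintained under insertions and deletions of letters, with queries on arbitrary factors $\beta$ specified by their endpoints, in time $O(\MM(p)\log^2m\log N)$ per operation.
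\end{enumerate}
\end{corollary}

\section{The syntactic monoid}\label{sec:monoid}

The known bound on determinization \cite{CP} counts the effects of words on the initial state. Heads and tail tables let us count their effects in all contexts.

\begin{theorem}\label{thm:monoid}
Let $\mt L$ be recognized by an NFA with $n$ states and width $p$. Then the syntactic monoid of $\mt L$ has $O(\sigma n^34^{p^2})$ elements, and the reversal of $\mt L$ has a DFA with $O(\sigma n^24^p)$ states. The monoid can be computed from the NFA in time $2^{O(p^2)}m^{O(1)}$.
\end{theorem}

So every property of languages that can be tested in polynomial time on the syntactic monoid is fixed-parameter tractable in the width. One example is star-freeness, which is equivalent to aperiodicity of the monoid \cite{Sch} and is PSPACE-complete for unrestricted DFAs \cite{CH}.

\section{Conclusions}

The width was introduced to measure how well an automaton can be indexed. We have seen that it measures more than that. It is the dimension of the matrix in a Kleene theorem, and it replaces the number of states in the cost of searching, in the cost of concatenating, and in the exponent of the size of the syntactic monoid.

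Some questions remain. For fixed width our structures take near-linear space, whereas the index of \cite{JACM} uses $O(\log\sigma)$ bits per transition. Can signatures be concatenated in polylogarithmic time within that space? Can the factor $\sigma$ be removed from the preprocessing in Theorem \ref{thm:search}? It would also be interesting to know whether Lemma \ref{lem:track} has a counterpart for automata on trees.

\appendix

\section{Proofs of Section \ref{sec:kleene}}

\proofof{Lemma \ref{lem:chain}}
Let $u\le v$, $\alpha\in I_u$, $\beta\in I_v$ and $\beta\preceq\alpha$. We show by induction on $|\alpha|$ that $\alpha,\beta\in I_u\cap I_v$. This is clear if $u=v$ or $\alpha=\beta$. Otherwise $\alpha=\alpha'a$ for a letter $a\in\lambda(u)$. If $\beta=\epsilon$, then $v=s$ and $\#\in\lambda(v)$, against (i). So $\beta=\beta'b$ with $b\preceq a$, and (i) gives $a=b$. Hence $\beta'\preceq\alpha'$. Choose $a$-predecessors $u'$ of $u$ and $v'$ of $v$ with $\alpha'\in I_{u'}$ and $\beta'\in I_{v'}$. By (ii), $u'\le v'$. By induction $\alpha',\beta'\in I_{u'}\cap I_{v'}$, and the claim follows. \qed

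\proofof{Lemma \ref{lem:frame}}
The only boundary below $\epsilon^\circ$ is $\epsilon^-$. Moreover, $x_t\prec\alpha a$ holds exactly when $x_t$ ends with a symbol smaller than $a$, or $x_t=x_{t'}a$ with $x_{t'}\prec\alpha$. This proves 1. For 2, at most one boundary equals $x_{c+1}a$, and the number of boundaries ending with a symbol $\preceq a$ lies between $c\cdot a$ and $d\cdot b$.

The boundaries are sorted by the pair (last symbol, index of the parent), and $c\cdot a$ counts the pairs up to $(a,c)$. So $l\cdot a<t\le r\cdot a$ holds exactly when the pair of $x_t$ is $(a,t')$ with $l<t'\le r$. This is 3. The first claim in 4 follows from 3 by induction on $|\beta|$, and the other two follow from 1 and monotonicity. \qed

\proofof{Lemma \ref{lem:normal}}
The set $I_u$ is the union of the sets $I_{u'}a$ over the transitions $u\in\delta(u',a)$, together with $\epsilon$ if $u=s$. This union is finite, and appending a letter commutes with infima and suprema. So $\inf_u$ is $\epsilon^-$ or of the form $\inf_{u'}a$, and $\sup_u$ is $\epsilon^+$ or of the form $\sup_{u'}a$. As $\inf_s=\epsilon^-$, the set $H$ is a frame with $h\le2n+1$.

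By definition, $\cell(\alpha)\in\spn(u)$ means $\inf_u\prec\alpha\prec\sup_u$. Equivalently, $\beta_1\preceq\alpha\preceq\beta_2$ for some $\beta_1,\beta_2\in I_u$. We claim that, for $u\in Q_i$,
\begin{equation}\label{eq:bit}
\alpha\in I_u\iff\cell(\alpha)\in\spn(u)\ \text{ and }\ \delta(s,\alpha)\cap Q_i\ne\emptyset .
\end{equation}
The direction from left to right is clear. For the converse, let $\alpha\in I_v$ with $v\in Q_i$. If $u\sqsubseteq v$, then $\alpha\preceq\beta_2$ gives $\alpha\in I_u$. If $v\sqsubseteq u$, then $\beta_1\preceq\alpha$ does.

1. By \eqref{eq:bit} and induction on $|\alpha|$, entry $i$ of $e_1\mu(1,\alpha)$ is $1$ exactly when $\delta(s,\alpha)$ meets $Q_i$. Applying \eqref{eq:bit} to the final states shows that the two automata accept the same words. In a DFA the sets $I_u$ are disjoint. So for $u\ne v$ the relation $u\sqsubseteq v$ says that all of $I_u$ precedes all of $I_v$, which is equivalent to $\sup_u\preceq\inf_v$. Thus two states are comparable exactly when their spans are disjoint. In particular, at most one state of $Q_i$ contributes to row $i$ of $\mu(c,a)$.

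2. We first show that, for $u\in Q_i$,
\begin{equation}\label{eq:pattern}
u\in T(\beta)\iff\spn(u)\cap J(\beta)\ne\emptyset\ \text{ and }\ T(\beta)\cap Q_i\ne\emptyset .
\end{equation}
If $\alpha\in I_u$ ends with $\beta$, then $\cell(\alpha)\in\spn(u)\cap J(\beta)$. For the converse, let $\spn(u)=[t,t'-1]$ meet $J(\beta)$. If $t$ or $t'$ is in $\partial J(\beta)$, then $\inf_u$ or $\sup_u$ ends with $\beta$, and hence so does some word of $I_u$. Otherwise $J(\beta)\subseteq\spn(u)$. Take a word ending with $\beta$ that reaches $Q_i$. Its cell is in $\spn(u)$, so it belongs to $I_u$ by \eqref{eq:bit}.

Now $T(\epsilon)=Q$, and $T(\beta a)$ is the set of $a$-successors of $T(\beta)$. So \eqref{eq:pattern} shows by induction that $y_i=1$ exactly when $T(\beta)$ meets $Q_i$.

If $u\sqsubseteq v$, every word of $I_v$ is $\succeq$ some word of $I_u$, and every word of $I_u$ is $\preceq$ some word of $I_v$. Hence $\inf_u\preceq\inf_v$ and $\sup_u\preceq\sup_v$. Sorting each chain by the pair $(\inf_u,\sup_u)$ therefore makes both endpoints non-decreasing.

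3. Take two copies of the graph of $\mt N$. In the first, add a new node with a loop and an edge to $s$, both labeled $\#_0$. In the second, do the same with $\#_2$. Since all states are reachable, $\inf_u$ is the smallest label of a left-infinite path ending at $u$ in the first copy, and $\sup_u$ is the largest one in the second. So Proposition \ref{prop:sort} gives $H$ and the spans.

For each $(a,i,j)$, merge the spans of the states of $Q_i$ that have an $a$-transition into $Q_j$ into disjoint intervals. Keep all these intervals in one sorted array. Each entry of $\nu(J,a)$ then takes one binary search, and $\eta$ is treated in the same way. For a DFA, a smallest partition into chains is an optimal coloring of the interval graph of the spans, which the greedy algorithm finds (compare \cite{KOP}). Row $i$ of $\mu(c,a)$ and entry $i$ of $\eta(c)$ are obtained by locating $c$ among the disjoint spans of $Q_i$. \qed

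\proofof{Theorem \ref{thm:kleene}}
We first show that co-lex expressions and framed automata of dimension $p$ define the same languages. The boundaries of a frame are eventually periodic, since a frame is finite and closed under deleting the last symbol. So ``the cell is $c$'' is a test, namely $\langle x_c\rangle\wedge\neg\langle x_{c+1}\rangle$, with atoms out of range omitted. Given a framed automaton, guard $a$ in entry $(i,j)$ of $S$ by the disjunction of these tests over the cells with $\mu(c,a)_{ij}=1$, and define $f$ from $\eta$ likewise.

Conversely, given an expression, close its boundaries and $\epsilon^\pm$ under deleting the last symbol. The result is finite, so it is a frame, and each test is constant on the words of each cell. These truth values define $\mu$ and $\eta$; on cells containing no word we take them to be zero. Both translations preserve the language and determinism.

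An automaton of width at most $p$ gives a framed automaton of dimension at most $p$, by Lemmas \ref{lem:chain} and \ref{lem:normal}, and the latter can be padded with zeros. It is deterministic if we started from a DFA.

Conversely, let a framed automaton of dimension $p$ be given. Form the NFA with states $(c,i)$ and initial state $(1,1)$, with an $a$-transition from $(c,i)$ to $(c\cdot a,j)$ when $\mu(c,a)_{ij}=1$, and with $(c,i)$ final when $\eta(c)_i=1$. Remove the useless states. This NFA recognizes the same language, and it is a DFA if the framed automaton is deterministic. Put $(c,i)<(d,j)$ if and only if $c<d$. The states with a fixed second component form a chain, so it remains to check that this is a co-lex order.

Let $u=(c,i)<v=(d,j)$. Every word has cell at least $1$, so $v$ is not the initial state and $\#\notin\lambda(v)$. If $u$ is entered by $a$ and $v$ by $b$, then $b\prec a$ would give $d\le c$ by Lemma \ref{lem:frame}(2). This proves (i). If $c=c'\cdot a$ and $d=d'\cdot a$, then $c'<d'$ by monotonicity. This proves (ii). \qed

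\section{Proofs of Section \ref{sec:search}}

\proofof{Lemma \ref{lem:wide}}
The empty word is wide because $h\ge2$. By Lemma \ref{lem:frame}(3), $|\partial(J\cdot a)|\le|\partial J|$. So letters preserve narrowness, and prefixes of wide words are wide. Suffixes of wide words are wide by Lemma \ref{lem:frame}(4). If $t\in\partial J(\beta)\cap\partial J(\beta')$, both words are suffixes of $x_t$. Then one is a suffix of the other, and the intervals are nested. A family of nested or disjoint subsets of an $h$-element set, each with at least two elements, has fewer than $h$ members.

The sets $\partial J$, for $J\in\mt W$, are the sets of leaves below the branching nodes of the trie of the reversed boundaries. Applying Proposition \ref{prop:sort} to the graph that joins each boundary to its parent gives the longest common suffixes of consecutive boundaries. From these lengths the compacted trie is built in linear time, as a suffix tree is built from an LCP array. \qed

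\proofof{Lemma \ref{lem:witness}}
Consider the graph on triples that has an $a$-edge from $(J,c,i)$ to $(J\cdot a,c\cdot a,j)$ whenever $J\cdot a$ is wide and $\mu(c,a)_{ij}=1$. Prefixes of wide words are wide. So a triple is reached by $\beta$ exactly when a path labeled $\beta$ leads to it from $([0,h],1,1)$. Witnesses are the labels of shortest paths, so $Z$ is closed under prefixes. By Lemma \ref{lem:frame}(2), $\cell(\beta)=1\cdot\beta$ is either $0\cdot\beta$ or $0\cdot\beta+1$. Hence each $J\in\mt W$ occurs with at most two cells, and at most $2hp$ triples are reachable.

1. If $\beta$ is a narrow suffix of $\alpha$, both $\cell(\beta)$ and $\cell(\alpha)$ lie in the narrow interval $J(\beta)$.

2. If a suffix $\beta$ of $\alpha$ reaches a triple, then its witness is a suffix of $\beta$, and hence of $\alpha$. Being in $Z$, the witness is a suffix of $z(\alpha)$. Conversely, the witness itself reaches the triple.

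3. A narrow suffix of $\alpha a$ is nonempty, so it has the form $\beta a$ with $\beta$ a suffix of $\alpha$. If $\beta$ is narrow, so is $\beta a$, and these suffixes contribute exactly the $a$-successors of $\Old(\alpha)$. If $\beta$ is wide, then $\beta a$ is narrow exactly when $J(\beta)\cdot a$ is. By 2, these suffixes contribute exactly $\New(z(\alpha),a)$. \qed

\proofof{Theorem \ref{thm:search}}
Compute $H$, the spans and $\mt W$. Tabulate $c\cdot a$, $\mu(c,a)$ and $\eta(c)$ for all cells and letters. One sweep over the cells for each $(a,i,j)$ does this in total time $O(m+h\sigma p^2)$. For all $J\in\mt W$ and $a\in\Sigma$, identify the wide intervals $J\cdot a$ among the members of $\mt W$ by a radix sort, in time $O(h\sigma)$.

Run a breadth-first search on the graph of triples. It has $O(hp)$ reachable vertices, each with at most $\sigma p$ outgoing edges. The search tree gives the trie of $Z$, and the node of the witness of each triple. Build the Aho--Corasick automaton of $Z$ \cite{AC} with its full transition table, in time $O(hp\sigma)$. Its state after reading $\alpha$ is $z(\alpha)$. Its \emph{failure link} sends each $z\ne\epsilon$ to the longest proper suffix $z'$ of $z$ in $Z$.

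Process $Z$ by increasing length. The set $\New(z,a)$ is the union of $\New(z',a)$, omitted for $z=\epsilon$, and of the contributions of the triples whose witness is exactly $z$. By Lemma \ref{lem:witness}, $\New(z,a)\subseteq\Old(za)$ lies within three consecutive cells. So each union and each contribution costs $O(p)$, and the total is $O(hp\cdot\sigma\cdot p)$. In the same pass, \emph{mark} $z$ if some suffix of $z$ is the witness of a triple $(J,c,i)$ with $(c,i)$ final.

While reading the text we keep $z(\alpha)$ and $\Old(\alpha)$, starting from $\epsilon$ and $\emptyset$, and update them by Lemma \ref{lem:witness}(3). There are at most $3p$ configurations. Each has at most $p$ successors, and at most one if $\mt N$ is a DFA. By Lemma \ref{lem:witness}(2), $\alpha\in\Sigma^*\mt L$ if and only if $z(\alpha)$ is marked or $\Old(\alpha)$ contains a final configuration. \qed

\proofof{Corollary \ref{cor:closure}}
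Let $b$ be the largest letter, and let $H'=H\cup\{z^-,\,b^\omega z: z\in Z\}$. Since $Z$ is closed under prefixes, $H'$ is a frame. It has $O(np)$ boundaries, and Proposition \ref{prop:sort} sorts it in time $O(np\log m)$. A word $z$ is a suffix of $\alpha$ if and only if $z^-\prec\alpha\prec b^\omega z$. So the $H'$-cell $c'$ of $\alpha$ determines both its $H$-cell $c$ and $z=z(\alpha)$. The intervals between $z^-$ and $b^\omega z$ are nested or disjoint, so one sweep finds $c$ and $z$ for all $c'$. For cells containing no word the choice is immaterial.

We use a first coordinate, which is always on, and $3p$ coordinates in $\mathbb Z_3\times\{1,\dots,p\}$. In the cell $c'$, the coordinate $(d\bmod3,\,i)$ stands for the configuration $(d,i)$, where $d$ ranges over the $H$-cells with $|d-c|\le1$. The matrix for $c'$ and $a$ sends the first coordinate to itself and to the members of $\New(z,a)$. It sends each configuration to its $a$-successors. The first coordinate is final if $z$ is marked, and the others are final if their configurations are. By Lemma \ref{lem:witness}, the vector after reading $\alpha$ represents $\Old(\alpha)$, and the automaton recognizes $\Sigma^*\mt L$. The tables of the previous proof give each matrix in time $O(p^2)$.

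For $\Sigma^*\mt L\Sigma^*$, add one coordinate that is always final, loops on every letter, and is entered on every letter from each coordinate that is final in the current cell. The NFA for $\Sigma^*\mt L$ is the one built in the proof of Theorem \ref{thm:kleene}. The DFA has as states the pairs formed by an $H'$-cell and a set of coordinates. \qed

\proofof{Proposition \ref{prop:lower}}
Under SETH, for no $\kappa\in(0,1]$ and $\varepsilon'>0$ can one decide in time $O((|X||Y|)^{1-\varepsilon'}d^{O(1)})$ whether sets $X,Y\subseteq\{0,1\}^d$ with $|Y|=\Theta(|X|^\kappa)$ contain an orthogonal pair \cite{Williams,BK}. We may assume $k\ge1$ and $\varepsilon<1$, and we take $\kappa=1/k$.

The text lists the vectors of $X$ as blocks, each starting with a separator, and repeats the first block $|Y|$ times. The DFA reads up to $|Y|$ blocks. It compares the $j$-th block with the $j$-th vector of $Y$, and accepts at the end of the first block for which they are orthogonal. Some factor is accepted if and only if there is an orthogonal pair. Here $N=O(|X|d)$ and $p\le m=O(|Y|d)$. The assumed algorithm would thus take time $O(|X||Y|^{1-\varepsilon}d^{O(1)})$, a contradiction. \qed

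\section{Proofs of Section \ref{sec:sig}}

\proofof{Lemma \ref{lem:weight}}
The forest has $h-1$ nodes, so $\ell_c\le h-2$ for all $c$. A wide word is a common suffix of two consecutive boundaries, so its length is at most $h-2$. Wide words of the same length have disjoint sets $\partial J(\beta)$, so there are at most $h/2$ of each length.

Call $c$ \emph{interior} to $J$ if $c,c+1\in\partial J$. Then $W(J)$ is the sum of $w$ over the interior cells of $J$, and $1\le w(c)\le h-1$. This gives the claims on monotonicity and on the range of $W$.

Let $c$ be interior to $J\cdot a$. By Lemma \ref{lem:frame}(3), $x_c=x_ta$ and $x_{c+1}=x_{t'}a$ with $t,t'\in\partial J$. Since $t\le\pi(c)<t'$, the cell $\pi(c)$ is interior to $J$. Also, $c$ determines $a$, which is the last letter of $x_c$. So $\sum_aW(J\cdot a)$ is a sum of values $w(c)$ over distinct children $c$ of interior cells of $J$. The values of the children of a node $d$ add up to $w(d)-1$, and the inequality follows. \qed

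\proofof{Lemma \ref{lem:track}}
The members of $\mt W$ containing a given one are nested, so hubs are well defined, and two nested members of the same scale have the same hub. Let $k$ be the scale of $\beta$ and $\beta a$. From $J(\beta)\subseteq B$ we get $J(\beta a)\subseteq B\cdot a$. Hence $W(B\cdot a)\ge W(J(\beta a))\ge2^k$, and $a$ is heavy for $B$. The nested intervals $J(\beta a)$ and $B\cdot a$ both have scale $k$, so $\hub(J(\beta a))=\hub(B\cdot a)=\nxt(B)$.

By Lemma \ref{lem:weight}, the scales of the prefixes of a wide word are non-increasing and lie between $0$ and $2\log h$. This gives the factorization. \qed

\proofof{Lemma \ref{lem:sig}}
\emph{The tables.} Compute $\ell$, $\pi$ (by range minimum queries), $w$, the prefix sums of $w$, the tree $\mt W$ and the hubs, in time $O(h\log m)$. Distinct hubs of the same scale are not nested, so their sets $\partial B$ are disjoint. A heavy letter of $B$ must be the last letter of a boundary whose parent is in $\partial B$. Hence there are at most $h$ candidates per scale, and all heavy letters and all values $\nxt(B)$ are found in time $O(h\log^2m)$.

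A \emph{position} is a pair $(B,J)$, where $B$ is a hub, $J\in\mt J$ and $J\subseteq B$. A hub contains $2|\partial B|+1$ narrow intervals and fewer than $|\partial B|$ members of $\mt W$. So there are $O(h)$ positions per scale and $O(h\log h)$ in all. We keep them sorted, so that any position is found in time $O(\log m)$.

If $(B,J)$ is a position and $a$ is heavy for $B$, then $J\cdot a\subseteq B\cdot a\subseteq\nxt(B)$. So $(\nxt(B),J\cdot a)$ is a position too. For each position $(B,J)$ and each $0\le t\le\log h$ such that the track of $B$ has a prefix $\theta$ of length $2^t$, we store a \emph{jump}. It consists of a pointer to the position $(\nxt^{2^t}(B),J\cdot\theta)$ and the element $\nu(J,\theta)$. A jump with $t=0$ costs $O(\tau\log m)$. Every other jump is obtained from two jumps of half the length by one product, because
\begin{equation}\label{eq:cocycle}
\nu(J,\alpha\beta)=\nu(J,\alpha)\,\nu(J\cdot\alpha,\beta).
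\end{equation}
This gives the stated time and space.

\emph{Following a route.} Let $\gamma=\gamma'\gamma''$ be the head of $\beta$. We represent the point after $\gamma'$ by its place in the route and, inside a piece, by the number of letters left in the piece and by the \emph{current hub} $\hub(J(\gamma'))$. By Lemma \ref{lem:track}, the rest of the piece is a prefix of the track of the current hub, and a jump within the piece leads to the new current hub.

Suppose we are at this point with an interval $J\in\mt J$ such that $J\subseteq J(\gamma')$. The inclusion is preserved as we read on. So inside a piece $J$ always forms a position with the current hub. We cross the rest of a piece, whose length is less than $h$, by at most $\log h+1$ jumps. We cross an explicit letter by evaluating $\nu$ and the action once. There are $O(\log h)$ pieces and explicit letters, so we obtain $J\cdot\gamma''$ and $\nu(J,\gamma'')$ in time $O(\tau\log^2m)$. If $\beta$ is narrow, then $J\cdot\gamma''\subseteq J(\gamma)$, and the tail table takes us to the end of $\beta$ with one more product. We call this procedure \emph{finishing $\beta$ from $\gamma'$ with $J$}.

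1. The route of $\epsilon$ is the piece $([0,h],0)$. The signature of a letter $a$ is read off from $J(a)$ and its scale. If $a$ is narrow, its tail table is that of the empty word.

2. Every $J\in\mt J$ is contained in $J(\epsilon)$, so we finish $\beta$ from $\epsilon$ with $J$.

3. If $\alpha$ is narrow, then $\alpha\beta$ has the same head as $\alpha$. We update each entry of the tail table of $\alpha$ by 2 and \eqref{eq:cocycle}.

Now let $\alpha$ be wide, and let $\gamma$ be the head of $\beta$. We move along the route of $\gamma$. For the prefix $\gamma'$ read so far we maintain $J=J(\alpha\gamma')$ and the route of $\alpha\gamma'$. Initially $\gamma'=\epsilon$, and both are given by $\sig(\alpha)$. Since $J\subseteq J(\gamma')$, the jumps along the route of $\gamma$ apply to $J$. While $J$ is wide, say of scale $k$, and $\gamma$ is not exhausted, we perform one of two moves.
\begin{itemize}
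\item \emph{Inside a piece of $\gamma$.} For $t=\lfloor\log h\rfloor,\dots,0$, take the jump of length $2^t$ if it stays within the piece and leads to an interval of weight at least $2^k$. Weights do not increase along a word, so this crosses the longest portion of the piece on which $J$ keeps scale $k$. Add the length of this portion to the last piece of the route under construction. If the piece of $\gamma$ is not finished, its next letter is the heavy letter of the current hub. Process that letter as in the next move.
\item \emph{At a single letter $a$.} Replace $J$ by $J\cdot a$. If the weight is still at least $2^k$, lengthen the last piece of the route under construction by one. Otherwise append $a$ as an explicit letter and, if the new $J$ is wide, open the piece $(\hub(J),0)$.
\end{itemize}
A route is determined by the letters at which the scale drops and by their places, so the result is the route of $\alpha\gamma'$. Each move finishes a piece of $\gamma$, crosses an explicit letter of $\gamma$, lowers the scale of $J$, or makes $J$ narrow. Hence there are $O(\log h)$ moves. Each takes time $O(\log m)$ and involves no products.

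If $\gamma$ is exhausted while $J$ is wide, then $J(\gamma)\supseteq J$ is wide. So $\gamma=\beta$, the word $\alpha\beta$ is wide, and we have its signature. Otherwise we stop at the first $\gamma'$ for which $J$ is narrow, and $\alpha\gamma'$ is the head of $\alpha\beta$. Each of the at most three intervals $J'\subseteq J$ is contained in $J(\gamma')$. Finishing $\beta$ from $\gamma'$ with $J'$ gives the corresponding entry of the tail table. \qed

\proofof{Theorem \ref{thm:sig}}
Apply Lemma \ref{lem:sig} to the frame and the matrices $\nu$ of Lemma \ref{lem:normal}, with $\tau=\MM(p)$. From $\sig(\beta)$ and $J=[1,1]$ we obtain $\cell(\beta)$ and $\mu(1,\beta)$, which decide membership. From $J=[0,h]$ we obtain $J(\beta)$ and the vector $y$ of Lemma \ref{lem:normal}(2). In a chain with $y_i=1$, the states whose spans meet $J(\beta)$ are consecutive, and two binary searches find them.

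For a DFA, use the monoid of partial maps on $\{1,\dots,p\}$, in which $\tau=O(p)$. Put $\nu([c,c],a)=\mu(c,a)$, and let $\nu(J,a)$ be the identity on all other intervals. Single cells are mapped to single cells, so $\nu([1,1],\beta)=\mu(1,\beta)$ still holds. \qed

\proofof{Corollary \ref{cor:compressed}}
For the first two queries we use Theorem \ref{thm:sig}. For the third, apply Lemma \ref{lem:sig} to the framed automaton for $\Sigma^*\mt L\Sigma^*$ of Corollary \ref{cor:closure}, again with the identity on intervals that are not single cells. Here $h=O(np)$ and $\tau=O(\MM(p))$.

A rule of a straight-line program is a letter or the concatenation of two earlier words, so it costs one operation on signatures. For a dynamic text, keep the letters in the leaves of a balanced binary tree, and store at each node the signatures of the word below it. An update changes $O(\log N)$ nodes, and every factor is the concatenation of the words of $O(\log N)$ nodes. \qed

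\section{Proofs of Section \ref{sec:monoid}}

\proofof{Theorem \ref{thm:monoid}}
Take the framed automaton of Lemma \ref{lem:normal}, and let $\Phi(\beta)$ be the table $c\mapsto(c\cdot\beta,\mu(c,\beta))$. By \eqref{eq:cocycle}, $\Phi(\alpha\beta)$ is determined by $\Phi(\alpha)$ and $\Phi(\beta)$. Also, $\Phi(\beta)$ determines whether $\beta\in\mt L$. So the tables form a monoid recognizing $\mt L$, and the syntactic monoid is a quotient of it.

By Lemma \ref{lem:weight} there are at most $h^2/2$ wide words. A narrow head is a wide word followed by a letter, so there are at most $\sigma h^2/2$ of these. Let $\beta=\gamma\beta'$ be narrow with head $\gamma$, and let $J(\gamma)=[l,r]$. For every cell $c$, the cell $c\cdot\gamma$ is $l$ or $r$, and $c\cdot\beta$ is the corresponding endpoint of the narrow interval $J(\beta)$. Moreover, $\mu(c,\beta)=\mu(c,\gamma)\,\mu(c\cdot\gamma,\beta')$. Hence $\Phi(\beta)$ is determined by $\gamma$, by one of the $2h+1$ narrow intervals, and by the two matrices $\mu(l,\beta')$ and $\mu(r,\beta')$. The number of tables is therefore at most
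\[
\frac{h^2}2+\frac{\sigma h^2}2\,(2h+1)\,2^{2p^2}=O(\sigma n^34^{p^2}).
\]

The states of the minimum DFA for the reversal of $\mt L$ correspond to the distinct sets $\{\alpha:\alpha\beta\in\mt L\}$. Such a set is determined by the map $c\mapsto\mu(c,\beta)\,\eta(c\cdot\beta)$. For narrow $\beta$, this map is determined by $\gamma$ and by the two vectors $\mu(l,\beta')\,\eta(l\cdot\beta')$ and $\mu(r,\beta')\,\eta(r\cdot\beta')$. This leaves $O(\sigma n^24^p)$ possibilities.

Finally, a partition into at most $p$ chains is found in polynomial time by \cite{Cot22} and Lemma \ref{lem:chain}. The tables are then generated from those of the letters, and the syntactic quotient is obtained by partition refinement. Both steps take time polynomial in $m$ and in the number of tables. \qed

\end{document}
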